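\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\scri}{\mathscr{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pf}{Pf}
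\DeclareMathOperator{\Res}{Res}

\title{Perturbative Einstein-Yang-Mills theory\\ at null infinity in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a worldsheet theory on the complexified null boundary $\scri$ of $D$-dimensional Minkowski space, for every $D\geq4$, whose vertex operators are built from the free radiative data of gluons and gravitons. Its BRST charge is nilpotent, and its sphere correlators give the tree-level S-matrix of Einstein-Yang-Mills theory (with dilaton and $B$-field) for any number of particles and color traces. This extends the four-dimensional construction of Adamo \& Casali to all dimensions and replaces its fourth-order gravity by Einstein gravity. Color is carried by a level-zero current algebra with a nilpotent supercurrent, which has neither the anomaly nor the doubled gluons of earlier worldsheet models for these amplitudes. Ward identities for charges on $\scri$ give the leading and subleading soft theorems, including a term in the subleading soft gluon theorem which exchanges hard gluons with gravitons.
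\end{abstract}

\section{Introduction}

A massless particle in an asymptotically flat space-time begins and ends at null infinity $\scri$~\cite{Penrose}, and the free data for its wave equation is a function there. The massless S-matrix is thus a functional of data on $\scri$, and one can ask for a way of computing it that refers to nothing else.

Soft limits suggest that such a description should exist. Weinberg's theorems~\cite{Weinberg} are Ward identities for large gauge transformations and supertranslations of $\scri$~\cite{Strominger,HLMS,HMS}, and their subleading corrections~\cite{Low,CS,Casali} are associated with vector fields on the sphere of null generators (\textit{e.g.}, \cite{LPS}). The soft theorems hold in every dimension~\cite{SV,AJ}, and their relation to asymptotic symmetry also extends beyond four dimensions~\cite{KLS,HM}.

Adamo, Casali and Skinner gave a worldsheet model for four-dimensional supergravity whose target is complexified $\scri$~\cite{ACS}. Adamo and Casali then did the same for gauge theory~\cite{AC}. In their model the vertex operators are radiative data, single-trace correlators are the tree amplitudes of $\mathcal{N}=4$ super-Yang-Mills, and Kac-Moody charges produce the soft factors. They pointed out two limitations. First, the model is tied to four dimensions, and they asked whether there is a higher-dimensional version whose states are still presented as radiative data. Second, its multi-trace correlators are mediated by non-unitary gravitational modes with a $p^{-4}$ propagator, as in the twistor-string~\cite{BW}.

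Parts of both problems have been addressed. Geyer, Lipstein and Mason wrote the ambitwistor string~\cite{MS} on $T^{*}\scri$ in any dimension and derived soft theorems from it~\cite{GLM}. Their vertex operators are bulk plane waves, depending on the cotangent directions, and their gauge theory again requires multi-trace terms to be discarded. Seet has constructed currents with only single-trace correlators, which removes gravitational exchange altogether~\cite{Seet}. For Einstein-Yang-Mills (EYM) theory, Casali, Geyer, Mason, Monteiro and Roehrig found two ambitwistor models~\cite{CGMMR}. One gives the amplitude formulae of Cachazo, He and Yuan (CHY)~\cite{CHY2,CHY3,CHY4}, but its worldsheet supersymmetry is anomalous. The other is consistent, but has twice as many gluons and describes a different gauge theory. More recently, scattering equations have been applied to Carrollian amplitudes~\cite{ASZ}, and a field theory on $\scri$ has been given for four-dimensional Yang-Mills, with the MHV and NMHV amplitudes recovered explicitly~\cite{OSW}.

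\medskip

In this paper we remove both limitations of~\cite{AC}. For every $D\geq4$, even or odd, and every compact gauge group, we define a worldsheet theory on complexified $\scri$ with a nilpotent BRST charge. Its vertex operators are unconstrained radiative data for one adjoint gluon, a graviton, a $B$-field and a dilaton. Its sphere correlators equal the CHY formula for the complete tree-level S-matrix of EYM, with no terms discarded. Every order in the soft expansion of these correlators is the insertion of a charge, and we evaluate the leading and subleading orders by Ward identities.

Two ingredients make this possible. The first is a set of $D+1$ fermions partnering the homogeneous coordinates of $\scri$, which generalizes the single fermion $\chi$ of~\cite{ACS,AC}. They cancel the scaling anomaly without space-time supersymmetry, and they supply the correct measure on rational curves in $\scri$. The second is the color sector. The operator products it must have were listed in~\cite{CGMMR}, but the realization given there violates one of them. We show that a chiral algebra obeying all of them exists, with no extra gluons and any central charge.

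The model is a perturbative, genus zero description, and we treat its path integral by the usual rules for first-order chiral systems. That the CHY formulae are the field theory amplitudes is taken from the literature. Unlike~\cite{AC}, we consider only bosonic external states.

\medskip

Section~\ref{sec:geom} describes $\scri$ and its radiative data in $D$ dimensions. Section~\ref{sec:model} constructs the color sector, the BRST charge and the vertex operators. In Section~\ref{sec:ward} we derive Ward identities for asymptotic charges. Section~\ref{sec:amps} evaluates the correlators and shows that those Ward identities are their soft limits. Section~\ref{sec:disc} discusses the relation to ambitwistor strings and some open questions.


\section{Asymptotic Geometry and Radiative Data}
\label{sec:geom}

The null ray $x_{0}+rP$ ends, as $r\to\infty$, at a point of $\scri$ labeled by its direction $P^{\mu}$ and by $u=P\cdot x_{0}$. After complexification this gives the projective description (\textit{cf.}~\cite{GLM})
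\begin{equation}\label{scri}
\scri_{\C}=\left\{(u,P)\in\C\times\C^{D}\;|\;P^{2}=0,\ P\neq0\right\}/\sim\,,\qquad (u,P)\sim(su,sP)\,,\quad s\in\C^{*}\,.
\end{equation}
So $\scri_{\C}$ is the total space of $\cO(1)$ over the quadric of null directions. Polarizations take values in the rank $D-2$ bundle $\cE=P^{\perp}/P$.

Consider a positive frequency solution of the linearized Yang-Mills equations,
\begin{equation*}
\int_{k^{0}>0}\rd^{D}k\,\delta(k^{2})\,a_{\mu}(k)\,\e^{ik\cdot x}\,,\qquad k\cdot a=0\,,
\end{equation*}
valued in the Lie algebra $\fg$. Along the ray above, stationary phase sets $k=tP$. The measure contributes $\rd t/2t$, and the $D-2$ transverse integrals contribute a constant times $(t/r)^{D/2-1}$. Up to a constant, the coefficient of $r^{1-D/2}$ is then the radiation field
\begin{equation}\label{rad}
A^{0}_{\mu}(u,P)=\int\rd t\;t^{D/2-2}\,a_{\mu}(tP)\,\e^{tu}\,.
\end{equation}
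Here and below a factor of $i$ is absorbed into $u$; negative frequencies are treated in the same way. The field $A^{0}$ is an unconstrained section of $\fg\otimes\cE$ of homogeneity $1-D/2$. For $D=4$, $\partial_{u}A^{0}$ is the broadcasting function.

We consider data with no zero-frequency part. On such data any power of $\partial_{u}$ is invertible, acting as the same power of $t$. We may therefore describe the radiation equally well by
\begin{equation}\label{hatA}
\hat{A}_{\mu}=\partial_{u}^{-1-D/2}A^{0}_{\mu}=\int\frac{\rd t}{t^{3}}\,a_{\mu}(tP)\,\e^{tu}\,,
\end{equation}
which takes values in $\fg\otimes\cE\otimes\cO(2)$ in every dimension. In the same way, a section $\hat{h}_{\mu\nu}$ of $\cE\otimes\cE\otimes\cO(2)$ encodes the radiative data of a graviton, $B$-field and dilaton. For brevity we call all three of these gravitons.

Momentum eigenstates are represented by the homogeneous distribution
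\begin{equation}\label{Phi}
\Phi_{k}(u,P)=\int\frac{\rd t}{t}\,\delta^{D}(k-tP)\,\e^{tu}\,,
\end{equation}
which for null $k$ is supported on one generator of $\scri_{\C}$. Performing the $k$ integral gives
\begin{equation}\label{super}
\int\rd^{D}k\,\delta(k^{2})\,a_{\mu}(k)\,\Phi_{k}=\delta(P^{2})\,\hat{A}_{\mu}\,.
\end{equation}
A multilinear functional of radiative data is thus determined by its values on the $\Phi_{k}$.


\section{The Model}
\label{sec:model}

Let $\Sigma$ be the Riemann sphere and $\cL\to\Sigma$ a line bundle of degree $d\geq0$. The coordinates $u,P^{\mu}$ are bosonic sections of $\cL$. We add $D+1$ fermionic sections $\theta^{I}$ of $\cL$, with $I=0,\ldots,D$, and two sets of fermions $\psi_{1}^{\mu},\psi_{2}^{\mu}$ valued in $K_{\Sigma}^{1/2}$. The action is
\begin{equation}\label{action}
S=\frac{1}{2\pi}\int_{\Sigma}u\,\dbar w+P\cdot\dbar\nu+\theta^{I}\,\dbar\xi_{I}+\frac{1}{2}\sum_{r=1,2}\psi_{r}\cdot\dbar\psi_{r}\,,
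\end{equation}
where $w,\nu_{\mu},\xi_{I}$ are valued in $K_{\Sigma}\otimes\cL^{-1}$. The operator products are
\begin{equation*}
w(z)\,u(0)\sim\frac{1}{z}\,,\quad \nu_{\mu}(z)\,P^{\rho}(0)\sim\frac{\delta_{\mu}^{\rho}}{z}\,,\quad \xi_{I}(z)\,\theta^{J}(0)\sim\frac{\delta_{I}^{J}}{z}\,,\quad \psi_{r}^{\mu}(z)\,\psi_{s}^{\rho}(0)\sim\frac{\delta_{rs}\eta^{\mu\rho}}{z}\,.
\end{equation*}
Apart from $\theta,\xi$ and the variable degree of $\cL$, these are the fields of~\cite{GLM}.

\medskip

Next we need a color sector. Choose generators of $\fg$ with $\tr(\sT^{\sa}\sT^{\sfb})=\delta^{\sa\sfb}$ and $[\sT^{\sa},\sT^{\sfb}]=f^{\sa\sfb\sfc}\sT^{\sfc}$. We require a fermion $\phi^{\sa}$, a current $J^{\sa}$ and a fermionic current $\cG$, primary of weights $\frac12$, $1$ and $\frac32$, such that
\begin{equation}\label{color}
\begin{gathered}
\phi^{\sa}(z)\,\phi^{\sfb}(0)\sim\frac{\kappa\,\delta^{\sa\sfb}}{z}\,,\qquad J^{\sa}(z)\,\phi^{\sfb}(0)\sim\frac{f^{\sa\sfb\sfc}\phi^{\sfc}}{z}\,,\qquad J^{\sa}(z)\,J^{\sfb}(0)\sim\frac{f^{\sa\sfb\sfc}J^{\sfc}}{z}\,,\\
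\cG(z)\,\phi^{\sa}(0)\sim\frac{J^{\sa}}{z}\,,\qquad \cG(z)\,J^{\sa}(0)\sim0\,,\qquad \cG(z)\,\cG(0)\sim0\,.
\end{gathered}
\end{equation}
The constant $\kappa$ will be proportional to $G_{\mathrm{N}}/g_{\mathrm{YM}}^{2}$. These are the conditions identified in Section~3.4 of~\cite{CGMMR}. There $\cG$ was taken to be a composite of $\phi$ and $J$, and the last relation failed.

The failure disappears if $\cG$ and the stress tensor are independent generators. In modes, \eqref{color} reads
\begin{gather*}
\{\phi^{\sa}_{r},\phi^{\sfb}_{s}\}=\kappa\,\delta^{\sa\sfb}\delta_{r+s,0}\,,\qquad [J^{\sa}_{m},\phi^{\sfb}_{r}]=f^{\sa\sfb\sfc}\phi^{\sfc}_{m+r}\,,\qquad [J^{\sa}_{m},J^{\sfb}_{n}]=f^{\sa\sfb\sfc}J^{\sfc}_{m+n}\,,\\
\{\cG_{r},\phi^{\sa}_{s}\}=J^{\sa}_{r+s}\,,\qquad [\cG_{r},J^{\sa}_{m}]=\{\cG_{r},\cG_{s}\}=0\,.
\end{gather*}
These brackets are linear, so their consistency is just the Jacobi identity. For triples without $\cG$, it follows from the Jacobi identity of $\fg$ and invariance of the trace. For $(\cG,J,J)$, and for triples with two or more $\cG$s, every term vanishes. The remaining two cases are
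\begin{equation*}
\{\cG_{r},[J^{\sa}_{m},\phi^{\sfb}_{s}]\}=[J^{\sa}_{m},J^{\sfb}_{r+s}]\,,\qquad [J^{\sa}_{r+s},\phi^{\sfb}_{t}]+[J^{\sfb}_{r+t},\phi^{\sa}_{s}]=0\,.
\end{equation*}
The second holds by antisymmetry of $f^{\sa\sfb\sfc}$. The first holds because $J$ has level zero. So the vanishing level, which was a choice in~\cite{AC}, is forced here.

The modes of $\cG,\phi,J$ are labeled by sections of $K_{\Sigma}^{-1/2}$, $K_{\Sigma}^{1/2}$ and $\cO$, respectively. Each bracket is either a product of such sections or the residue of a one-form. Vector fields therefore act by derivations, and we can form the semi-direct product with a Virasoro algebra $\{L_{m}\}$ of any central charge $c_{\fg}$. The modes $L_{\geq-1}$, $\cG_{\geq-1/2}$, $J_{\geq0}$, $\phi_{\geq1/2}$ span a subalgebra with no central terms. Let $\mathbb{V}_{\fg}$ be the module induced from a vacuum which they annihilate. The vacuum module of a Lie superalgebra of mutually local fields is a vertex algebra with the corresponding operator products~\cite{Kac}. By the Poincar\'e-Birkhoff-Witt theorem, a basis of $\mathbb{V}_{\fg}$ is given by ordered monomials in the remaining modes.

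Thus $\mathbb{V}_{\fg}$ obeys all of \eqref{color}. Its only operator of weight zero is the identity, and its only operators of weight $\frac12$ are the $\phi^{\sa}$. We take it as our color sector, and write $\phi(\sT)=\tr(\sT\sT^{\sa})\phi^{\sa}$ and $J(\sT)=\tr(\sT\sT^{\sa})J^{\sa}$. As for any current algebra, its sphere correlators are fixed by the operator products.

The relations \eqref{color} can also be checked with free fields. Take the comb system of~\cite{CGMMR}, consisting of adjoint fermions with $\rho^{\sa}(z)\tilde{\rho}^{\sfb}(0)\sim\delta^{\sa\sfb}/z$ and a conjugate pair of adjoint bosons with current $j^{\sa}$, all of these fields having weight $\frac12$. We deform its supercurrent by a cubic term:
\begin{equation}\label{free}
\begin{gathered}
\cG=\rho^{\sa}j^{\sa}-\frac12 f^{\sa\sfb\sfc}\rho^{\sa}\rho^{\sfb}\tilde{\rho}^{\sfc}+\frac{\kappa}{12}f^{\sa\sfb\sfc}\rho^{\sa}\rho^{\sfb}\rho^{\sfc}\,,\\
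\phi^{\sa}=\tilde{\rho}^{\sa}+\frac{\kappa}{2}\rho^{\sa}\,,\qquad J^{\sa}=j^{\sa}-f^{\sa\sfb\sfc}\rho^{\sfb}\tilde{\rho}^{\sfc}\,.
\end{gathered}
\end{equation}
Double contractions in $JJ$ and $\cG\cG$ cancel between bosons and fermions. In the simple pole of $\cG\cG$, the terms $f\rho\rho j$ have total coefficient $1-\frac12-\frac12$, and the four-fermion terms vanish by the Jacobi identity. In $\cG\phi^{\sa}$, the two terms of order $\kappa$ are $\pm\frac{\kappa}{4}f^{\sa\sfb\sfc}\rho^{\sfb}\rho^{\sfc}$ and cancel, leaving $J^{\sa}$. So \eqref{free} gives the same correlators of $\phi,J,\cG$ as $\mathbb{V}_{\fg}$, although it contains further operators of weight $\frac12$.

\medskip

Let $\cP^{\mu}=wP^{\mu}$. We gauge worldsheet diffeomorphisms together with the currents
\begin{equation}\label{constraints}
N=u\,w+P\cdot\nu+\theta^{I}\xi_{I}\,,\qquad H=\frac12\cP^{2}\,,\qquad G_{1}=\cP\cdot\psi_{1}+\cG\,,\qquad G_{2}=\cP\cdot\psi_{2}\,.
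\end{equation}
Here $N$ generates the scaling in \eqref{scri}, and $H$ will confine the worldsheet to $P^{2}=0$. The $D+1$ charged bosonic systems and the $D+1$ charged fermionic systems have equal charges and weights. Hence their contributions to the $NN$ double pole cancel, $N$ is primary, and their total central charge is zero. The other three currents are neutral and contain neither $u$ nor $\nu$. Using $\cG\cG\sim0$, the only singular products among \eqref{constraints} are
\begin{equation*}
G_{r}(z)\,G_{s}(0)\sim\frac{2\,\delta_{rs}\,H}{z}\,.
\end{equation*}

Introducing fermionic ghosts $(b,c)$, $(\tilde{b},\tilde{c})$, $(\mathrm{m},\mathrm{n})$ and bosonic ghosts $(\beta_{r},\gamma_{r})$, the BRST charge is
\begin{equation}\label{BRST}
Q=\oint\left(c\,T+bc\,\partial c\right)+\oint\Big(\mathrm{n}\,N+\tilde{c}\,H+\sum_{r}\big(\gamma_{r}G_{r}-\tilde{b}\,\gamma_{r}^{2}\big)\Big)\,,
\end{equation}
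where $T$ is the stress tensor of all fields except $b,c$, and contour integrals include a factor of $1/2\pi i$. The second term squares to zero by the algebra just found. Its integrand is a primary of weight one, so it anticommutes with the first term. The first term squares to zero when $T$ has central charge $26$. Adding the contributions of $\psi_{r}$, $\mathbb{V}_{\fg}$, $\tilde{b}\tilde{c}$, $\beta_{r}\gamma_{r}$ and $\mathrm{mn}$ gives $D+c_{\fg}-26+22-2$. With the choice $c_{\fg}=32-D$, we therefore have $Q^{2}=0$ for every $D$ and $\fg$.

\medskip

As in type II ambitwistor strings~\cite{MS}, we impose two GSO projections, one reversing the sign of $(\psi_{1},\phi,\cG,\beta_{1},\gamma_{1})$ and the other that of $(\psi_{2},\beta_{2},\gamma_{2})$. Vertex operators have the standard form
\begin{equation}\label{VO}
V=c\,\tilde{c}\,\delta(\gamma_{1})\,\delta(\gamma_{2})\,O\,,
\end{equation}
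with $O$ a matter operator of weight one which is odd under both reflections. Being odd under each reflection uses up at least weight $\frac12$, so $O$ is a fermion bilinear times a function of $u,P,\theta$.

Dependence on $\theta$ is generated by the operators $\oint w\,\theta^{I}$, which anticommute with $Q$ and act on such functions as $\theta^{I}\partial_{u}$. Since $\partial_{u}$ is invertible, every $O$ is obtained in this way from $\theta$-independent ones. As with $\chi$ in~\cite{AC}, we regard these descendants as representing the same states. This leaves
\begin{equation}\label{O}
O=\phi^{\sa}\,\psi_{2}^{\mu}\,A^{\sa}_{\mu}(u,P)+\psi_{1}^{\mu}\,\psi_{2}^{\rho}\,h_{\mu\rho}(u,P)\,.
\end{equation}

The operator $V$ is $Q$-closed when $O$ is annihilated by $N_{0}$, $H_{0}$ and $G_{r,1/2}$; the higher modes annihilate it automatically. The first condition makes $A$ and $h$ homogeneous of degree zero. Since $H_{0}=\frac12P^{2}\partial_{u}^{2}$, the second gives
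\begin{equation*}
A=\delta(P^{2})\,\hat{A}\,,\qquad h=\delta(P^{2})\,\hat{h}\,,
\end{equation*}
with $\hat{A},\hat{h}$ of homogeneity two on $\scri_{\C}$. The third makes every index transverse to $P$. Terms proportional to $P_{\mu}$ in an index are $G_{r,-1/2}$-descendants of weight $\frac12$ operators obeying the same conditions, and give $Q$-exact vertex operators. Modulo these, the states are arbitrary sections of
\begin{equation*}
(\fg\oplus\cE)\otimes\cE\otimes\cO(2)\rightarrow\scri_{\C}\,,
\end{equation*}
which are exactly the radiative data of Section~\ref{sec:geom}. The analogues of the non-unitary states of~\cite{AC}, which are linear in $w$, $\nu$, $\partial u$ or $\partial P$, are removed by the GSO projections.

\medskip

It remains to define correlators. Except for $(\mathrm{m},\mathrm{n})$, whose zero mode divides by $\mathrm{vol}\,\C^{*}$, the ghosts are those of the type II ambitwistor string, and we use the same prescription~\cite{MS,ACS1}. Three insertion points are fixed, and the others are integrated against $\delta(H_{-1})$. All but two of the operators are replaced by $\hat{O}=G_{1,-1/2}G_{2,-1/2}O$. For a gluon, up to an overall sign,
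\begin{equation*}
\hat{O}=\left(J^{\sa}+P\cdot\psi_{1}\,\phi^{\sa}\,\partial_{u}\right)\left(\partial P^{\mu}+P\cdot\psi_{2}\,\psi_{2}^{\mu}\right)\partial_{u}A^{\sa}_{\mu}\,,
\end{equation*}
and $H_{-1}$ acts on this as $P\cdot\partial P\,\partial_{u}^{2}$. The conjugate fields $w,\nu$ do not appear, so the insertions depend on the bosonic fields only through the map to $\scri_{\C}$.

To absorb the zero modes of $\theta$ we follow~\cite{AC} and act on all insertions but one with
\begin{equation*}
\sD=\prod_{I=0}^{D}\oint w\,\theta^{I}=\theta^{0}\cdots\theta^{D}\,\partial_{u}^{D+1}\,.
\end{equation*}
With $\sigma_{ij}=\sigma_{i}-\sigma_{j}$ in an affine coordinate, the correlator is\footnote{Delta functions are holomorphic and are evaluated as residues. We fix the overall sign by collecting the $\theta$s, the factors from the first GSO sector, and those from the second into three separate groups.}
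\begin{equation}\label{corr}
\cA_{n}=\int\frac{(\sigma_{12}\sigma_{23}\sigma_{31})^{2}}{\sigma_{12}^{2}}\left\la O_{1}\;\sD O_{2}\;\sD\hat{O}_{3}\,\prod_{i=4}^{n}\rd\sigma_{i}\,\delta(H_{-1})\,\sD\hat{O}_{i}\right\ra\,.
\end{equation}
Each $\theta^{I}$ has $d+1$ zero modes and is inserted $n-1$ times, so only
\begin{equation}\label{degree}
d=n-2
\end{equation}
contributes. In four dimensions $P$ factorizes into two spinors, and \eqref{degree} is the condition on the sum of their degrees found in~\cite{AC}.


\section{Asymptotic Symmetries and Ward Identities}
\label{sec:ward}

From now on the external states are momentum eigenstates,
\begin{equation}\label{states}
O_{i}=\Lambda_{i}\;\tilde{\epsilon}_{i}\cdot\psi_{2}\;\Phi_{k_{i}}\,,\qquad \Lambda_{i}=\begin{cases}\phi(\sT_{i}) & \text{for a gluon,}\\ \epsilon_{i}\cdot\psi_{1} & \text{for a graviton,}\end{cases}
\end{equation}
with $k_{i}^{2}=k_{i}\cdot\epsilon_{i}=k_{i}\cdot\tilde{\epsilon}_{i}=0$. The factors $\e^{t_{i}u}$ give $w$ a simple pole at each of the $n$ insertions. By \eqref{degree}, $w$ is a section of a line bundle of degree $-n$, so it has no zeros. Inverse powers of $w$ are therefore well-defined in correlators and introduce no new poles.

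Let $j(z)$ be a neutral current of weight one, containing neither $u$ nor $\xi$, whose products with $H$ and $G_{r}$ are non-singular. We allow $j$ to have poles along a hypersurface in the quadric of null directions, and define a charge $\oint j$ by encircling the points where the worldsheet meets this hypersurface. Inside \eqref{corr}, the only other poles of $j$ are at the $\sigma_{i}$. A contour around $\sigma_{i}$ passes freely through those defining $H_{-1}$, $G_{r,-1/2}$ and $\sD$. The residue theorem then gives
\begin{equation}\label{WI}
\Big\la\oint j\Big\ra_{n}=-\sum_{i=1}^{n}\cA_{n}\big(O_{1},\ldots,\Res_{z=\sigma_{i}}j(z)\,O_{i},\ldots,O_{n}\big)\,,
\end{equation}
where $\la\cdots\ra_{n}$ denotes insertion in \eqref{corr}.

Large gauge transformations and supertranslations are generated by
\begin{equation*}
\cJ_{\lambda}=\oint J(\lambda(P))\,,\qquad \cJ_{\alpha}=\oint w\,\alpha(P)\,,
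\end{equation*}
where $\lambda$ is a $\fg$-valued rational function of homogeneity zero and $\alpha$ is a rational function of homogeneity one. Both satisfy our conditions, the first because $\cG J\sim0$. They act on the radiative data by $A\mapsto[\lambda,A]$ and by $\alpha\,\partial_{u}$. Hence
\begin{equation}\label{WI0}
\la\cJ_{\lambda}\ra_{n}=-\sum_{i=1}^{n}\ad_{i}\!\big(\lambda(k_{i})\big)\,\cA_{n}\,,\qquad \la\cJ_{\alpha}\ra_{n}=-\sum_{i=1}^{n}\alpha(k_{i})\,\cA_{n}\,,
\end{equation}
where $\ad_{i}(\sT)$ replaces $\sT_{i}$ by $[\sT,\sT_{i}]$ and annihilates gravitons. Now pick a null vector $q$ and a polarization $e$ with $e\cdot q=0$. The choices
\begin{equation}\label{params}
\lambda=\sT\,\frac{e\cdot P}{q\cdot P}\,,\qquad \alpha=\frac{(e\cdot P)^{2}}{q\cdot P}
\end{equation}
turn \eqref{WI0} into the leading soft gluon and graviton factors.

\medskip

The subleading factors involve the null rotation $Fv=q\,(e\cdot v)-e\,(q\cdot v)$, which obeys $Fq=0$. Its current is
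\begin{equation*}
M=-(FP)\cdot\nu+S_{1}+S_{2}\,,\qquad S_{r}=q\cdot\psi_{r}\;e\cdot\psi_{r}\,.
\end{equation*}
The products of $M$ with $H$ and $G_{r}$ admit no double contractions, and the single contractions cancel by Lorentz invariance. On \eqref{states}, $M$ has a simple pole whose residue is the angular momentum operator
\begin{equation*}
\mathbb{J}_{i}=(Fk_{i})\cdot\frac{\partial}{\partial k_{i}}+(F\epsilon_{i})\cdot\frac{\partial}{\partial\epsilon_{i}}+(F\tilde{\epsilon}_{i})\cdot\frac{\partial}{\partial\tilde{\epsilon}_{i}}\,.
\end{equation*}
As in~\cite{GLM,AC}, we form charges acting as vector fields on the space of generators:
\begin{equation}\label{JV}
\cJ_{V}=\oint\frac{J(\sT)\,M}{q\cdot\cP}\,,\qquad \cJ_{Y}=\oint\frac{e\cdot P}{q\cdot P}\,M\,.
\end{equation}
In $\cJ_{Y}$ we take $e^{2}=0$, so that $Fe=0$. Then $M$ has no contractions with its prefactors, and neither charge has an ordering ambiguity. Near an insertion,
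\begin{equation}\label{zero}
\frac{1}{q\cdot\cP(z)}=\frac{z-\sigma_{i}}{q\cdot k_{i}}+O\big((z-\sigma_{i})^{2}\big)\,,
\end{equation}
so only the double pole of $J(\sT)M$ contributes to $\cJ_{V}$. We obtain\footnote{These charges differentiate the momentum-conserving delta function, but only along the directions $Fk_{i}$. This preserves $q\cdot\sum_{j}k_{j}$, and also $e\cdot\sum_{j}k_{j}$ when $e^{2}=0$, so no spurious pole appears at $z=\infty$.}
\begin{equation}\label{WI1}
\la\cJ_{V}\ra_{n}=-\sum_{i=1}^{n}\frac{\ad_{i}(\sT)\,\mathbb{J}_{i}}{q\cdot k_{i}}\,\cA_{n}\,,\qquad \la\cJ_{Y}\ra_{n}=-\sum_{i=1}^{n}\frac{e\cdot k_{i}}{q\cdot k_{i}}\,\mathbb{J}_{i}\,\cA_{n}\,.
\end{equation}

There is one more charge at this order, which has no counterpart in~\cite{GLM,AC}:
\begin{equation}\label{JW}
\cJ_{W}=\oint\frac{W}{q\cdot\cP}\,,\qquad W=(F\cP)\cdot\psi_{1}\,\phi(\sT)-J(\sT)\,S_{1}\,.
\end{equation}
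Only its product with $G_{1}$ needs checking. Since $\cP\cdot F\cP=0$,
\begin{equation*}
\cP\cdot\psi_{1}(z)\;W(0)\sim\frac{J(\sT)\,(F\cP)\cdot\psi_{1}}{z}\,,\qquad \cG(z)\,W(0)\sim-\frac{J(\sT)\,(F\cP)\cdot\psi_{1}}{z}\,,
\end{equation*}
and the sum vanishes. At $\sigma_{i}$, the term $J(\sT)S_{1}$ has at most a simple pole, which is canceled by \eqref{zero}. The other term acts as $v_{i}\cdot\psi_{1}\,\phi(\sT)$, where
\begin{equation*}
v_{i}=\frac{Fk_{i}}{q\cdot k_{i}}=\frac{e\cdot k_{i}}{q\cdot k_{i}}\,q-e\,.
\end{equation*}
The Ward identity is therefore
\begin{equation}\label{WI2}
\la\cJ_{W}\ra_{n}=-\sum_{i=1}^{n}R_{i}\,\cA_{n}\,,\qquad R_{i}:\;\begin{cases}\phi(\sT_{i})\mapsto\kappa\,\tr(\sT\sT_{i})\;v_{i}\cdot\psi_{1}\,,\\ \epsilon_{i}\cdot\psi_{1}\mapsto-(v_{i}\cdot\epsilon_{i})\,\phi(\sT)\,.\end{cases}
\end{equation}
So $\cJ_{W}$ turns a gluon into a graviton of the same momentum, and a graviton into a gluon. The result is gauge invariant, since $v_{i}\cdot k_{i}=0$ and $v_{i}$ vanishes for $e=q$.


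\section{Scattering Amplitudes}
\label{sec:amps}

We now evaluate \eqref{corr}, starting with the fields charged under $\cL$. If $H_{-1}$ and $G_{r,-1/2}$ are kept as contour integrals, these fields enter only through $\Phi_{k_{1}}$, the $\sD\Phi_{k_{i}}$, and some functional $X[\cP]$. For later use we also insert $\exp(-\ell\cdot\nu/w)$ at a point $z$, with $\ell$ a constant vector.

By \eqref{degree}, holomorphic sections of $\cL$ are polynomials $s(\sigma)$ of degree at most $n-2$. We use their values at $\sigma_{2},\ldots,\sigma_{n}$ as coordinates on the zero modes. The Jacobians for this choice cancel between the $D+1$ bosons and the $D+1$ fermions, as do the determinants from non-zero modes. The $\theta$ integrals then give one, and each $\sD$ leaves a factor $t_{i}^{D+1}$.

Lagrange interpolation gives
\begin{equation*}
s(\sigma_{1})=-\sum_{i=2}^{n}\frac{\pi_{1}}{\pi_{i}}\,s(\sigma_{i})\,,\qquad \pi_{i}=\prod_{j\neq i}\sigma_{ij}\,.
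\end{equation*}
The field $u$ appears only in $\exp\sum_{i}t_{i}u(\sigma_{i})$. Its zero modes thus produce $\prod_{i\geq2}\delta(t_{i}-t_{1}\pi_{1}/\pi_{i})$, and its non-zero modes fix
\begin{equation}\label{w}
w(\sigma)=\sum_{i=1}^{n}\frac{t_{i}}{\sigma-\sigma_{i}}=\frac{t_{1}\pi_{1}}{\prod_{i}(\sigma-\sigma_{i})}\,.
\end{equation}
Integrating out $\nu$ makes $P$ holomorphic except for a pole of residue $\ell/w(z)$ at $z$. Such sections are again parametrized by their values at $\sigma_{2},\ldots,\sigma_{n}$. For each $i\geq2$ we are left with
\begin{equation*}
\int\frac{\rd t_{i}}{t_{i}}\,\rd^{D}P(\sigma_{i})\;t_{i}^{D+1}\,\delta^{D}\big(k_{i}-t_{i}P(\sigma_{i})\big)\,\delta\Big(t_{i}-\frac{t_{1}\pi_{1}}{\pi_{i}}\Big)=1\,.
\end{equation*}
The residue theorem for the one-form $wP$ gives $t_{1}P(\sigma_{1})=-\ell-\sum_{i\geq2}k_{i}$, so the delta function in $\Phi_{k_{1}}$ imposes momentum conservation. Finally, $\int\rd t_{1}/t_{1}$ cancels $\mathrm{vol}\,\C^{*}$. Altogether,
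\begin{equation}\label{bos}
\Big\la X[\cP]\;\e^{-\ell\cdot\nu/w}(z)\;\Phi_{k_{1}}\prod_{i=2}^{n}\sD\Phi_{k_{i}}\Big\ra=\delta^{D}\Big(\ell+\sum_{i}k_{i}\Big)\,X\Big[\sum_{i}\frac{k_{i}}{\sigma-\sigma_{i}}+\frac{\ell}{\sigma-z}\Big]\,.
\end{equation}
In particular, it does not matter which insertion is left without a $\sD$.

Set $\ell=0$. At $\sigma_{i}$ the mode $H_{-1}$ becomes $k_{i}\cdot\cP_{i}$, where $\cP_{i}=\sum_{j\neq i}k_{j}/\sigma_{ij}$, so the delta functions in \eqref{corr} impose the scattering equations. On their support $\cP^{2}$ is a quadratic differential with at most three simple poles, and so vanishes. Since $w$ has no zeros, $P^{2}=0$ everywhere and the whole worldsheet is mapped to null infinity. Its projection to the quadric is the rational curve of~\cite{CHY1}.

The two GSO sectors now decouple, leaving
\begin{equation}\label{amp}
\cA_{n}=\delta^{D}\Big(\sum_{i}k_{i}\Big)\int(\sigma_{12}\sigma_{23}\sigma_{31})^{2}\prod_{i=4}^{n}\rd\sigma_{i}\,\delta(k_{i}\cdot\cP_{i})\;\;\cI\;\tilde{\cI}\,.
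\end{equation}
The first sector contributes $\cI=\cI_{12}$, where
\begin{equation}\label{Iab}
\cI_{ab}=\frac{1}{\sigma_{ab}}\Big\la\Lambda_{a}\Lambda_{b}\prod_{i\neq a,b}U_{i}\Big\ra\,,\qquad U_{i}=G_{1,-1/2}\Lambda_{i}=\begin{cases}J(\sT_{i})+k_{i}\cdot\psi_{1}\,\phi(\sT_{i})\,,\\ \epsilon_{i}\cdot\cP_{i}+k_{i}\cdot\psi_{1}\,\epsilon_{i}\cdot\psi_{1}\,,\end{cases}
\end{equation}
for gluons and gravitons respectively. The factor $\tilde{\cI}$ is the same expression with every particle of the second type and $(\epsilon_{i},\psi_{1})$ replaced by $(\tilde{\epsilon}_{i},\psi_{2})$.

Let $\Psi$ be the skew matrix whose rows are labeled by the vectors $k_{i},\epsilon_{i}$. Its entry between a vector $x$ of particle $i$ and a vector $y$ of particle $j\neq i$ is $x\cdot y/\sigma_{ij}$, and its $(k_{i},\epsilon_{i})$ entry is $\epsilon_{i}\cdot\cP_{i}$. Let $\Pf'\Psi$ be $\sigma_{12}^{-1}$ times the Pfaffian with rows and columns $k_{1},k_{2}$ removed. Wick's theorem gives $\tilde{\cI}=\Pf'\Psi(\tilde{\epsilon})$, and also $\cI=\Pf'\Psi(\epsilon)$ when there are no gluons~\cite{MS}.

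\medskip

The correlator \eqref{Iab} with gluons was studied for the anomalous model in~\cite{CGMMR}. We give a direct evaluation using only \eqref{color}.

First, $\cI_{ab}$ does not depend on $a,b$. Because $\cP^{2}=0$, all modes of $G_{1}$ anticommute. Those with index at least $\frac12$ annihilate $\Lambda_{i}$, so $G_{1}(z)U_{i}$ is non-singular. The correlator $\la G_{1}(z)\Lambda_{a}\Lambda_{b}\Lambda_{l}\prod U_{i}\ra$ thus has only three simple poles and falls off as $z^{-3}$. It must be a multiple of $[(z-\sigma_{a})(z-\sigma_{b})(z-\sigma_{l})]^{-1}$. Its residues are $\sigma_{bl}\cI_{bl}$, $-\sigma_{al}\cI_{al}$ and $\sigma_{ab}\cI_{ab}$, and comparing them gives $\cI_{bl}=\cI_{al}=\cI_{ab}$.

Next, for a set $B$ of $s\geq2$ gluons define
\begin{equation*}
\cC(B)=\sum_{(i_{1}\cdots i_{s})}\frac{\tr(\sT_{i_{1}}\cdots\sT_{i_{s}})}{\sigma_{i_{1}i_{2}}\sigma_{i_{2}i_{3}}\cdots\sigma_{i_{s}i_{1}}}\,,
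\end{equation*}
summed over cyclic orderings of $B$. Inserting a new gluon $l$ between $i$ and $j$ multiplies the Parke-Taylor factor by $\sigma_{ij}/(\sigma_{il}\sigma_{lj})=1/\sigma_{lj}-1/\sigma_{li}$. Collecting the coefficient of each pole,
\begin{equation}\label{rec}
\cC(B\cup\{l\})=\sum_{i\in B}\frac{\ad_{i}(\sT_{l})}{\sigma_{li}}\,\cC(B)\,.
\end{equation}
It follows that
\begin{equation}\label{colorcorr}
\Big\la\prod_{i}\phi(\sT_{i})\prod_{l}J(\sT_{l})\Big\ra=\sum\pm\prod_{(i,j)}\kappa\,\sigma_{ji}\,\cC(B_{ij})\,.
\end{equation}
The sum is over pairings $(i,j)$ of the $\phi$s, with the Wick sign, and over assignments of each $J$ to a pair; $B_{ij}$ consists of $i$, $j$ and the $J$s assigned to them. Indeed, with no $J$s this is Wick's theorem. Since the level is zero, adding $J(\sT_{l})$ acts on the left side by $\sum_{i}\ad_{i}(\sT_{l})/\sigma_{li}$, summed over all other insertions. By \eqref{rec} it acts in the same way on the right side, which proves \eqref{colorcorr} by induction.

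Expanding the $U_{i}$ in \eqref{Iab} now gives a sum over partitions of the gluons into blocks $B_{1},\ldots,B_{m}$ of size at least two. Each term is $\prod_{\alpha}\kappa\,\cC(B_{\alpha})$ times a coefficient which is independent of $\fg$ and of the colors. For $\fg=\mathfrak{gl}(n)$, distinct products of traces are linearly independent as multilinear functions of the $\sT_{i}$. So each coefficient is separately independent of $a,b$, and we may compute it with $a,b\in B_{m}$.

That block then contributes $\sigma_{ba}/\sigma_{ab}=-1$. In every other block, exactly two gluons $i<j$ supply a $\phi$, through
\begin{equation*}
(k_{i}\cdot\psi_{1}\,\phi_{i})(k_{j}\cdot\psi_{1}\,\phi_{j})=-k_{i}\cdot\psi_{1}\;k_{j}\cdot\psi_{1}\;\phi_{i}\phi_{j}\,.
\end{equation*}
By \eqref{colorcorr} they contribute $\sigma_{ij}\,k_{i}\cdot\psi_{1}(\sigma_{i})\,k_{j}\cdot\psi_{1}(\sigma_{j})$. Contracting the $\psi_{1}$s, we arrive at
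\begin{equation}\label{EYM}
\cI=-\sum_{m\geq1}\kappa^{m}\!\!\sum_{\{B_{1},\ldots,B_{m}\}}\!\!\cC(B_{1})\cdots\cC(B_{m})\!\!\sum_{\substack{i_{\alpha}<j_{\alpha}\in B_{\alpha}\\ \alpha=1,\ldots,m-1}}\!\!\sigma_{i_{1}j_{1}}\cdots\sigma_{i_{m-1}j_{m-1}}\,\Pf\Psi_{\{i,j\}}\,.
\end{equation}
Here $\Psi_{\{i,j\}}$ is the submatrix with rows $k_{i_{1}},k_{j_{1}},\ldots,k_{i_{m-1}},k_{j_{m-1}}$, followed by $k_{l},\epsilon_{l}$ for each graviton $l$.

Up to coupling constants and ordering signs, each term of \eqref{amp}, \eqref{EYM} is the formula given in Eqs.~(3.6)--(3.8) of~\cite{CHY4} for the EYM tree amplitude with traces $B_{1},\ldots,B_{m}$ and any number of gravitons. With no gluons it is the gravity formula of~\cite{CHY2}. By \eqref{super}, the correlators \eqref{corr} therefore give the complete tree-level S-matrix as a functional of the radiative data.

For gluons alone, the term of order $\kappa$ is the Yang-Mills amplitude. The term of order $\kappa^{2}$ has integrand
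\begin{equation}\label{two}
-\kappa^{2}\,\cC(B_{1})\,\cC(B_{2})\sum_{i<j\in B_{1}}k_{i}\cdot k_{j}=-\frac{\kappa^{2}}{2}\,p^{2}\,\cC(B_{1})\,\cC(B_{2})\,,\qquad p=\sum_{i\in B_{1}}k_{i}\,,
\end{equation}
as in~\cite{CHY3}. The double-trace correlator of~\cite{AC} has the same two Parke-Taylor factors without the $p^{2}$. This factor is what turns its $p^{-4}$ exchange into an Einstein propagator.

\medskip

Finally, we show that the charges of Section~\ref{sec:ward} are the soft limits of these correlators. Take $n\geq4$ particles with generic momenta, and add a gluon with momentum $\tau q$, polarization $e$ and color $\sT$. Following the idea of~\cite{GLM}, consider
\begin{equation}\label{softop}
\cV(\tau)=\oint\frac{\e^{-\tau q\cdot\nu/w}}{\tau\,q\cdot\cP}\,\big(J(\sT)+\tau\,q\cdot\psi_{1}\,\phi(\sT)\big)\big(e\cdot\cP+\tau S_{2}\big)\,,
\end{equation}
with the contour around the zeros of $q\cdot P(z)$. Insert this in the $n$-point correlator and apply \eqref{bos} with $\ell=\tau q$. The factors $q\cdot\cP(z)$ and $e\cdot\cP(z)$ are unaffected by the new pole, because $q^{2}=e\cdot q=0$. The result is exactly \eqref{amp} for $n+1$ particles, with $\sigma_{n+1}=z$ and the last scattering equation written as a residue.

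At $\tau=0$ the other scattering equations have $(n-3)!$ non-degenerate solutions, and on each of them $q\cdot P$ has $n-2$ simple zeros~\cite{CHY1}. By the implicit function theorem these continue analytically in $\tau$, and they account for all $(n-2)!$ solutions at $n+1$ points. We may therefore expand under the integral, so that
\begin{equation}\label{allorders}
\cA_{n+1}=\la\cV(\tau)\ra_{n}
\end{equation}
to all orders in $\tau$. As usual, the momentum-conserving delta function is expanded as well.

The coefficient of $\tau^{-1}$ in \eqref{softop} is $\cJ_{\lambda}$, with $\lambda$ as in \eqref{params}. The integrand at order $\tau^{0}$ is
\begin{equation*}
\frac{J(\sT)\left(S_{2}-e\cdot P\;q\cdot\nu\right)+e\cdot\cP\;q\cdot\psi_{1}\,\phi(\sT)}{q\cdot\cP}=\frac{J(\sT)\,M+W}{q\cdot\cP}-J(\sT)\,\frac{e\cdot\nu}{w}+e\cdot\psi_{1}\,\phi(\sT)\,.
\end{equation*}
The last two terms have no pole inside the contour, so this order is $\cJ_{V}+\cJ_{W}$. Then \eqref{WI0}, \eqref{WI1} and \eqref{WI2} give the soft gluon theorem of EYM in any dimension, for all trace structures:
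\begin{equation}\label{softgluon}
\cA_{n+1}=-\sum_{i=1}^{n}\left[\frac{e\cdot k_{i}}{\tau\,q\cdot k_{i}}\,\ad_{i}(\sT)+\frac{\ad_{i}(\sT)\,\mathbb{J}_{i}}{q\cdot k_{i}}+R_{i}\right]\cA_{n}+O(\tau)\,.
\end{equation}
The first two terms are those of pure gauge theory. The third is gravitational. Subleading corrections of this kind, which change the species of a hard particle, are known for four-dimensional soft photons~\cite{EJN,LM}.

We can check the $R_{i}$ term directly against \eqref{two}. Let the soft gluon share a trace with gluon $n$ alone, with the other particles forming one trace $B$. Then $\cI=\kappa^{2}\,\cC(B)\tr(\sT\sT_{n})\,\tau\,q\cdot k_{n}/(z-\sigma_{n})^{2}$. Multiplying by $e\cdot\cP/(\tau\,q\cdot\cP)$ and moving the contour onto $\sigma_{n}$ gives $\kappa^{2}\,\cC(B)\tr(\sT\sT_{n})\,v_{n}\cdot\cP_{n}$. This agrees with \eqref{softgluon}, since the integrand with one trace and one graviton is $-\kappa\,\cC(B)\,\epsilon_{n}\cdot\cP_{n}$.

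For a soft graviton with polarization $e_{\mu}e_{\rho}$ and $e^{2}=0$, the first bracket in \eqref{softop} becomes $e\cdot\cP+\tau S_{1}$. The same argument gives $\cV=\tau^{-1}\cJ_{\alpha}+\cJ_{Y}+O(\tau)$, and hence
\begin{equation}\label{softgrav}
\cA_{n+1}=-\sum_{i=1}^{n}\frac{e\cdot k_{i}}{q\cdot k_{i}}\left[\frac{e\cdot k_{i}}{\tau}+\mathbb{J}_{i}\right]\cA_{n}+O(\tau)\,.
\end{equation}


\section{Discussion}
\label{sec:disc}

We have given a worldsheet theory on $\scri_{\C}$, in every dimension $D\geq4$, whose states are radiative data and whose sphere correlators are the tree amplitudes of Einstein-Yang-Mills theory. This answers the question about higher dimensions raised in~\cite{AC}, and shows that gauge theory at null infinity need not be coupled to non-unitary gravity. Large gauge transformations and supertranslations act in the same model, along with a charge mixing gluons and gravitons which completes the subleading soft gluon theorem.

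The calculation also shows how the model is related to the ambitwistor string at null infinity. In~\cite{GLM} the scaling symmetry is fixed by $w=1$. By \eqref{w}, reaching that gauge here requires a transformation which is singular at the insertions and changes the degree of $\cL$. Equation~\eqref{allorders} expresses this one particle at a time: a radiative insertion on a curve of degree $n-1$ equals a plane wave insertion on a curve of degree $n-2$. The color sector can also be used in the ordinary ambitwistor string, where the same nilpotency argument applies with $c_{\fg}=30-3D$. This gives an anomaly-free version of the single-gluon model of~\cite{CGMMR}.

Several questions remain open. We classified vertex operators of the form \eqref{VO}, and did not compute the BRST cohomology at other ghost numbers. Space-time fermions, and with them the full $\mathcal{N}=4$ multiplet of~\cite{AC}, would require a Ramond sector. Nilpotency of $Q$ is necessary for a loop expansion but not sufficient, and we make no claim about the modular properties of $\mathbb{V}_{\fg}$. It would also be interesting to find the field theory on $\scri_{\C}$ which this model describes, and to compare its four-dimensional gauge sector with that of~\cite{OSW}.


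\begin{thebibliography}{99}
\small

\bibitem{Penrose} R.~Penrose, \textit{Asymptotic properties of fields and space-times}, Phys. Rev. Lett. \textbf{10} (1963) 66.

\bibitem{Weinberg} S.~Weinberg, \textit{Infrared photons and gravitons}, Phys. Rev. \textbf{140} (1965) B516.

\bibitem{Strominger} A.~Strominger, \textit{Asymptotic symmetries of Yang-Mills theory}, arXiv:1308.0589.

\bibitem{HLMS} T.~He, V.~Lysov, P.~Mitra and A.~Strominger, \textit{BMS supertranslations and Weinberg's soft graviton theorem}, arXiv:1401.7026.

\bibitem{HMS} T.~He, P.~Mitra and A.~Strominger, \textit{2D Kac-Moody symmetry of 4D Yang-Mills theory}, arXiv:1503.02663.

\bibitem{Low} F.~E.~Low, \textit{Bremsstrahlung of very low-energy quanta in elementary particle collisions}, Phys. Rev. \textbf{110} (1958) 974.

\bibitem{CS} F.~Cachazo and A.~Strominger, \textit{Evidence for a new soft graviton theorem}, arXiv:1404.4091.

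\bibitem{Casali} E.~Casali, \textit{Soft sub-leading divergences in Yang-Mills amplitudes}, arXiv:1404.5551.

\bibitem{LPS} V.~Lysov, S.~Pasterski and A.~Strominger, \textit{Low's subleading soft theorem as a symmetry of QED}, arXiv:1407.3814.

\bibitem{SV} B.~U.~W.~Schwab and A.~Volovich, \textit{Subleading soft theorem in arbitrary dimension from scattering equations}, arXiv:1404.7749.

\bibitem{AJ} N.~Afkhami-Jeddi, \textit{Soft graviton theorem in arbitrary dimensions}, arXiv:1405.3533.

\bibitem{KLS} D.~Kapec, V.~Lysov and A.~Strominger, \textit{Asymptotic symmetries of massless QED in even dimensions}, arXiv:1412.2763.

\bibitem{HM} T.~He and P.~Mitra, \textit{Asymptotic symmetries and Weinberg's soft photon theorem in Mink$_{d+2}$}, arXiv:1903.02608.

\bibitem{ACS} T.~Adamo, E.~Casali and D.~Skinner, \textit{Perturbative gravity at null infinity}, arXiv:1405.5122.

\bibitem{AC} T.~Adamo and E.~Casali, \textit{Perturbative gauge theory at null infinity}, arXiv:1504.02304.

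\bibitem{BW} N.~Berkovits and E.~Witten, \textit{Conformal supergravity in twistor-string theory}, hep-th/0406051.

\bibitem{MS} L.~Mason and D.~Skinner, \textit{Ambitwistor strings and the scattering equations}, arXiv:1311.2564.

\bibitem{GLM} Y.~Geyer, A.~E.~Lipstein and L.~Mason, \textit{Ambitwistor strings at null infinity and subleading soft limits}, arXiv:1406.1462.

\bibitem{Seet} S.~Seet, \textit{Single-trace current correlators for 2d models of 4d gluon scattering}, arXiv:2509.12200.

\bibitem{CGMMR} E.~Casali, Y.~Geyer, L.~Mason, R.~Monteiro and K.~A.~Roehrig, \textit{New ambitwistor string theories}, arXiv:1506.08771.

\bibitem{CHY2} F.~Cachazo, S.~He and E.~Y.~Yuan, \textit{Scattering of massless particles in arbitrary dimension}, arXiv:1307.2199.

\bibitem{CHY3} F.~Cachazo, S.~He and E.~Y.~Yuan, \textit{Einstein-Yang-Mills scattering amplitudes from scattering equations}, arXiv:1409.8256.

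\bibitem{CHY4} F.~Cachazo, S.~He and E.~Y.~Yuan, \textit{Scattering equations and matrices: from Einstein to Yang-Mills, DBI and NLSM}, arXiv:1412.3479.

\bibitem{ASZ} T.~Adamo, I.~Surubaru and B.~Zhu, \textit{From AdS correlators to Carrollian amplitudes with the scattering equations}, arXiv:2512.03677.

\bibitem{OSW} J.~Opreij, D.~Skinner and H.~Wang, \textit{Towards a Carrollian description of Yang-Mills}, arXiv:2604.09771.

\bibitem{Kac} V.~Kac, \textit{Vertex Algebras for Beginners}, 2nd ed., American Mathematical Society (1998), Chapter~4.

\bibitem{ACS1} T.~Adamo, E.~Casali and D.~Skinner, \textit{Ambitwistor strings and the scattering equations at one loop}, arXiv:1312.3828.

\bibitem{CHY1} F.~Cachazo, S.~He and E.~Y.~Yuan, \textit{Scattering equations and KLT orthogonality}, arXiv:1306.6575.

\bibitem{EJN} H.~Elvang, C.~R.~T.~Jones and S.~G.~Naculich, \textit{Soft photon and graviton theorems in effective field theory}, arXiv:1611.07534.

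\bibitem{LM} A.~Laddha and P.~Mitra, \textit{Asymptotic symmetries and subleading soft photon theorem in effective field theories}, arXiv:1709.03850.

\end{thebibliography}

\end{document}
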